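\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Err}{\operatorname{Err}}

\title{Convergence and superconvergence of the Morley flat shell element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Morley flat shell element is analyzed for the Koiter model on an arbitrary smooth surface. The analysis rests on its equivalence with the first order Hellan--Herrmann--Johnson element, whose bending moments are conforming. For mesh size $h$ and thickness $t$, the energy error is shown to be of order $h+h^2/t+t$. The last term cannot be dropped: the element fails to converge on every thin curved shell, and its limit can depend on the mesh. A local correction removes this term. The term $h^2/t$, which measures membrane locking, is sharp as well. Finally, averaging the stresses of the corrected element gains half an order on uniform triangulations.
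\end{abstract}
\maketitle

\section{Introduction}
One of the oldest ways to compute a thin shell is to replace its midsurface by plane facets, each carrying a membrane element and a plate element. The simplest such method combines the constant strain triangle with the Morley element \cite{Morley}. It goes back to Dawe \cite{Dawe} and, in mixed form, to Herrmann and Campbell \cite{HC}. It is also the lowest order case, on flat facets, of the linear Hellan--Herrmann--Johnson shell method of Neunteufel and Sch\"oberl \cite{NS24}. For plates the theory is well developed, see \cite{AB,HuMa,HMM,LiTeng}. For shells much less is known. Facet approximations were analyzed for arches in \cite[Section 8.3]{Ciarlet78} and for circular cylinders in \cite{BDT}. The closest work for general shells is that of Bernadou and Trouv\'e \cite{BT} on the Clough--Johnson facet element. They proved a ``pseudo-convergence'' for sufficiently shallow shells, and convergence at fixed thickness after a change of the bending terms. Doubts about the consistency of unmodified facet elements are discussed in \cite{CB}, and mesh dependent limits of hinge energies were found in \cite{SF}. Walker \cite{Walker} analyzed the Hellan--Herrmann--Johnson element for a scalar equation on a surface, and Gladbach and Olbermann \cite{GO} proved $\Gamma$-convergence of a related discrete Willmore energy. Neither problem couples stretching with bending. Good behavior in inextensional bending was reported in \cite{MM,NS21}. To our knowledge, it has remained open whether the Morley shell element converges on a general shell, and how its error depends on the thickness.

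This paper answers both questions for the linear Koiter model, with no shallowness assumption. The main idea comes from Hu and Ma \cite{HuMa}: a nonconforming element is studied through an equivalent mixed element, in which the discrete stress is conforming. On a shell, the discrete change of curvature divides geometric errors by $h$, so they do not tend to zero on a single facet. Against a conforming moment, however, the edge rotations drop out and the twisting terms of neighboring facets cancel. One term survives, a mesh dependent product of the curvature and the membrane strain. We show that it produces a relative error of exact order $t$ in the worst case. This is the size of the terms that Koiter's theory itself neglects \cite{Koiter}. Compensating for it gives a convergent element with error of order $h+h^2/t$. The same conformity then yields superconvergence, by the parallelogram argument of Brandts \cite{Brandts} as used in \cite{HuMa}. Other facet elements and nonlinear shells are not treated.

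Section 2 introduces the shell problem, the elements and the mixed form. Section 3 proves the error estimates and the failure of convergence of the classical element. Section 4 proves superconvergence. Section 5 gives two examples on a cylinder, which show mesh dependence and the sharpness of $h^2/t$.

\section{The shell problem and its Morley element}
Let $\Om\subset\R^2$ be a bounded connected Lipschitz polygon. Its boundary consists of a clamped part $\Gamma_0\ne\emptyset$ and a free part $\Gamma_1$, both unions of closed sides. We write $(\cdot,\cdot)$ for the inner product of $L^2(\Om)$, and $\|\cdot\|_k$, $\|\cdot\|_{k,\infty}$ for the norms of $H^k(\Om)$, $W^{k,\infty}(\Om)$. On a segment with unit normal $\nu$ and unit tangent $\tau$, set $M_{\nu\nu}=\nu\cdot M\nu$ and $M_{\nu\tau}=\tau\cdot M\nu$.

The midsurface is an immersion $\theta\in C^\infty(\bar\Om;\R^3)$. Define
\[
A=\na\theta,\quad g=A^TA,\quad J=\sqrt{\det g},\quad n=J^{-1}\partial_1\theta\times\partial_2\theta,\quad b=-A^T\na n .
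\]
For a displacement $v:\Om\to\R^3$, the linearized change of the normal, the membrane strain and the change of curvature are
\begin{gather*}
r(v)=-Ag^{-1}\na v^Tn,\qquad \gamma(v)=\sym(A^T\na v),\\
\rho(v)=-A^T\na r(v)-\na v^T\na n .
\end{gather*}
Equivalently, $\rho(v)_{ij}=n\cdot\partial_{ij}v+r(v)\cdot\partial_{ij}\theta$. Hence $\rho(v)-\na^2(n\cdot v)$ involves only $v$ and $\na v$. With constants $c_1>0$ and $c_2\ge0$, the elasticity tensor is
\[
\cC\varepsilon=J\big(c_1g^{-1}\varepsilon g^{-1}+c_2(g^{-1}:\varepsilon)g^{-1}\big).
\]
Let
\[
V=\{v\in H^1(\Om;\R^3):n\cdot v\in H^2(\Om),\ v=0\text{ and }\partial_\nu(n\cdot v)=0\text{ on }\Gamma_0\}.
\]
Smooth fields vanishing near $\Gamma_0$ are dense in $V$, by Hardy's inequality and a cut-off. Given $f\in L^2(\Om;\R^3)$ and $0<t\le1$, the Koiter problem for the thickness $\sqrt{12}\,t$ seeks $u\in V$ with
\begin{equation}\label{koiter}
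(\cC\gamma(u),\gamma(v))+t^2(\cC\rho(u),\rho(v))=(f,v)\quad\text{for all }v\in V .
\end{equation}
It is well posed by the inequality of Bernadou and Ciarlet, see \cite[Section 2.6]{Ciarlet00}:
\begin{equation}\label{korn}
\|v\|_1+\|n\cdot v\|_2\le C(\|\gamma(v)\|_0+\|\rho(v)\|_0)\quad\text{for all }v\in V .
\end{equation}
We write $\tn{u}=\|\gamma(u)\|_0+t\|\rho(u)\|_0$.

For a symmetric tensor field $M$, put $Q=g^{-1}A^T\Div(AM)$ and
\[
B(M,v)=-(n\otimes Q+\na n\,M,\na v)+\int_{\Gamma_1}M_{\nu\tau}\,n\cdot\partial_\tau v\,ds .
\]
Integrating the term $A^T\na r(v)$ by parts gives, for smooth $v$ vanishing on $\Gamma_0$,
\begin{equation}\label{green}
(M,\rho(v))=B(M,v)+\int_{\partial\Om}M_{\nu\nu}\,n\cdot\partial_\nu v\,ds .
\end{equation}
Suppose that $u\in W^{4,\infty}(\Om;\R^3)$, and let $N=\cC\gamma(u)$ and $M=\cC\rho(u)$. Then the natural condition $M_{\nu\nu}=0$ holds on $\Gamma_1$, and
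\begin{equation}\label{mixedcont}
(N,\gamma(v))+t^2B(M,v)=(f,v)\quad\text{for Lipschitz $v$ with $v=0$ on $\Gamma_0$}.
\end{equation}
For smooth $v$ vanishing near $\Gamma_0$, this follows from \eqref{green}. A general $v$ is a uniform limit of such fields with bounded gradients, so the derivatives in \eqref{mixedcont} converge weakly-$*$.

Let $\cT$ be a shape regular, quasi-uniform triangulation of $\Om$ with mesh size $h\le h_0$. The threshold $h_0$ and the constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend on $\Om$, $\Gamma_0$, $\theta$, $c_1$, $c_2$ and the mesh regularity. They do not depend on $h$, $t$ or $f$ unless stated otherwise. The continuous piecewise linear interpolant $\theta_I$ maps $K\in\cT$ onto a facet. Let $A_K$, $g_K$, $J_K$, $n_K$, $\cC_K$ be the above quantities for $\theta_I|_K$, let $\cC_h|_K=\cC_K$, and put $P_K=g_K^{-1}A_K^T$.

Consider an edge $e$ of $K$ with midpoint $x_e$, outward normal $\nu$ and counterclockwise tangent $\tau$. Suppressing the index $(K,e)$, define
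\[
\lambda=|A_K\tau|,\qquad \ell=A_K\tau/\lambda,\qquad \mu=\ell\times n_K,\qquad \xi=P_K\mu .
\]
Thus $\mu=A_K\xi$ is the outward unit conormal of the facet. The corresponding frame of the exact surface at $x_e$ is $\ell_e=A\tau/|A\tau|$, $n_e=n(x_e)$, $\mu_e=\ell_e\times n_e$. One has
\begin{equation}\label{conormal}
A_K^T\mu=\frac{J_K}{\lambda}\nu,\qquad A(x_e)^T\mu_e=\frac{J}{|A\tau|}(x_e)\,\nu .
\end{equation}
Taylor's formula gives $A_K=A+O(h)$ on $K$ and $A_K\tau=A(x_e)\tau+O(h^2)$. Up to $O(h^2)$, the two frames therefore differ by a small rotation about $\ell$. With $s=-n_e\cdot\mu=O(h)$ and $d=n_K-s\mu$, this reads
\begin{equation}\label{frames}
\ell_e=\ell+O(h^2),\qquad n_e=d+O(h^2),\qquad \mu_e=\mu+sn_K+O(h^2).
\end{equation}

The element space $V_h$ consists of pairs $(v,\phi)$. The displacement $v:\Om\to\R^3$ is continuous and piecewise linear. The edge rotations $\phi=(\phi_{K,e})$ satisfy $\phi_{K,e}+\phi_{K',e}=0$ if $e=K\cap K'$. Both $v$ and $\phi$ vanish on $\Gamma_0$. For three numbers $\alpha=(\alpha_e)_{e\subset\partial K}$, put
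\[
H_K(\alpha)=\frac{J_K}{|K|}\sum_{e\subset\partial K}\frac{|e|}{\lambda}\alpha_e\,\nu\otimes\nu,
\qquad\text{so that}\quad |H_K(\alpha)|\approx h^{-1}|\alpha| .
\]
The strains of the Morley shell element are
\[
\gamma_h(v)|_K=\sym(A_K^T\na v),\qquad \kappa_h(v,\phi)|_K=H_K(\phi-n_K\cdot\na v\,\xi).
\]
By the divergence theorem on the facet, $\kappa_h$ is the Hessian, in the coordinates of $\Om$, of the Morley quadratic with vertex values $n_K\cdot v$ and midpoint conormal derivatives $\phi$. The element finds $U_{\rm M}=(u_{\rm M},\phi_{\rm M})\in V_h$ such that
\begin{equation}\label{morley}
a_h(U_{\rm M},W):=(\cC_h\gamma_h(u_{\rm M}),\gamma_h(v))+t^2(\cC_h\kappa_h(U_{\rm M}),\kappa_h(W))=(f,v)
\end{equation}
for all $W=(v,\phi)\in V_h$.

We also need a corrected element. For a symmetric tensor $\varepsilon$, let $L_h\varepsilon|_K=H_K(s\,\xi\cdot\varepsilon\xi)$, so that $|L_h\varepsilon|\lesssim|\varepsilon|$. Define
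\begin{equation}\label{rhoh}
\rho_h(v,\phi)=\kappa_h(v,\phi)+L_h\gamma_h(v),\qquad\text{i.e.}\quad \rho_h(v,\phi)|_K=H_K(\phi-d\cdot\na v\,\xi).
\end{equation}
The correction uses only the normals $n_e$ and vanishes on rigid motions. To leading order, $\rho_h$ is the linearization of the mid-edge curvature of Grinspun et al.\ \cite{GGRZ}. Let $\bar a_h$ and $\bar U_{\rm M}=(\bar u_{\rm M},\bar\phi_{\rm M})$ be the form and the solution in \eqref{morley} with $\rho_h$ in place of $\kappa_h$. Since $t\le1$,
\[
a_h(W,W)^{1/2}\approx\bar a_h(W,W)^{1/2}\approx\tn{W}:=\|\gamma_h(v)\|_0+t\|\rho_h(W)\|_0 .
\]
Both problems are uniquely solvable by Lemma \ref{lem:korn} below.

The Hellan--Herrmann--Johnson space $\Sigma_h$ of the faceted surface consists of the piecewise constant symmetric tensors $S$ for which $J_KS_{\nu\nu}$ is single valued on interior edges and zero on $\Gamma_1$. For any piecewise constant symmetric $S$,
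\[
\int_KS:H_K(\alpha)\,dx=\sum_{e\subset\partial K}m_e(S)\alpha_e,\qquad m_e(S):=|e|J_KS_{\nu\nu}/\lambda .
\]
Hence $\Sigma_h$ is the orthogonal complement of $\{\rho_h(0,\phi)\}$ among such tensors. For $S\in\Sigma_h$, the form
\begin{equation}\label{Bh}
B_h(S,v):=(S,\rho_h(v,\phi))=-\sum_{K\in\cT}\sum_{e\subset\partial K}m_e(S)\,d\cdot\na v\,\xi
\end{equation}
does not depend on $\phi$. Testing with $(0,\phi)$ shows that $M_h:=\cC_h\rho_h(\bar U_{\rm M})$ lies in $\Sigma_h$. So the corrected element is equivalent to the mixed method
\begin{equation}\label{mixed}
\begin{aligned}
(\cC_h^{-1}M_h,S)-B_h(S,\bar u_{\rm M})&=0&&\text{for all }S\in\Sigma_h,\\
(\cC_h\gamma_h(\bar u_{\rm M}),\gamma_h(v))+t^2B_h(M_h,v)&=(f,v)&&\text{for all }(v,\phi)\in V_h .
\end{aligned}
\end{equation}
The same holds for \eqref{morley} with $n_K$ in place of $d$. For plates, this is the equivalence of Arnold and Brezzi \cite{AB}.

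\section{Convergence analysis of the Morley shell element}
We first study the mixed element. Its consistency leads to a discrete Korn inequality, and then to the results for the two Morley elements.

\subsection{The consistency of the Hellan--Herrmann--Johnson element}
For $u\in V\cap W^{3,\infty}(\Om;\R^3)$, define $I_hu=(u_I,\phi_I)\in V_h$. Here $u_I$ is the nodal interpolant and $\phi_I=-r(u)(x_e)\cdot\mu_e$.

\begin{lemma}\label{lem:interp}
On each $K\in\cT$, we have $H_K(s)=b+O(h)$ and
\begin{align*}
|\gamma(u)-\gamma_h(u_I)|&\lesssim h\|\gamma(u)\|_{1,\infty}+h^2\|u\|_{3,\infty},\\
|\rho(u)-\rho_h(I_hu)|&\lesssim h\|u\|_{3,\infty}.
\end{align*}
\end{lemma}
\begin{proof}
Normalize $\|u\|_{3,\infty}=1$. On each edge, $\partial_\tau u_I=\partial_\tau u(x_e)+O(h^2)$. Hence
\[
\tau\cdot\gamma_h(u_I)\tau=A_K\tau\cdot\partial_\tau u_I=\tau\cdot\gamma(u)(x_e)\tau+O(h^2).
\]
A symmetric tensor is controlled by these three components, which proves the first inequality.

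Next, let $\zeta$ be a vector field bounded in $W^{2,\infty}(K)$, with $\zeta(x_e)\cdot\tau=O(h^2)$ on each edge. By \eqref{conormal}, the vector $(J_K/\lambda)\nu$ has product $0$ with $\tau$ and $1$ with $\xi$. Thus $\zeta(x_e)=(\zeta(x_e)\cdot\xi)(J_K/\lambda)\nu+O(h^2)$. The midpoint rule and the divergence theorem give
\begin{equation}\label{Hzeta}
H_K(\zeta(x_e)\cdot\xi)=\frac1{|K|}\sum_{e\subset\partial K}|e|\,\zeta(x_e)\otimes\nu+O(h)=\na\zeta+O(h).
\end{equation}
The choice $\zeta=-A_K^Tn$ yields $H_K(s)=b+O(h)$.

Now take $\zeta=-A_K^Tr(u)-\na u_I^Tn$. It is admissible because $A^Tr(u)+\na u^Tn=0$, and $\na\zeta=\rho(u)+O(h)$. Since $r(u)\cdot n=0$, \eqref{frames} gives
\[
\zeta(x_e)\cdot\xi=-\mu\cdot r(u)(x_e)-n_e\cdot\na u_I\,\xi=\phi_I-d\cdot\na u_I\,\xi+O(h^2).
\]
The second inequality follows from \eqref{Hzeta} and \eqref{rhoh}.
\end{proof}

Let $M\in W^{2,\infty}$ be symmetric with $M_{\nu\nu}=0$ on $\Gamma_1$. Define $\Pi M\in\Sigma_h$ by
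\[
J_K(\Pi M)_{\nu\nu}=(JM_{\nu\nu})(x_e)\quad\text{on every edge}.
\]
Then $|M-\Pi M|\lesssim h\|M\|_{1,\infty}$. The next lemma is the central step.

\begin{lemma}\label{lem:cons}
For all $(v,\phi)\in V_h$,
\begin{equation}\label{cons}
B(M,v)-B_h(\Pi M,v)=\sum_{K\in\cT}Z_K:\na v|_K+\sum_{e\subset\Gamma_1}z_e\cdot\partial_\tau v|_e,
\end{equation}
where $|Z_K|+|z_e|\lesssim h^3\|M\|_{2,\infty}$. In particular, the left side is at most $Ch\|M\|_{2,\infty}\|v\|_1$ in absolute value.
\end{lemma}
\begin{proof}
Normalize $\|M\|_{2,\infty}=1$ and write $m_e=m_e(\Pi M)$. The vector $Y=|e|(AM\nu)(x_e)$ is of size $O(h)$ and is orthogonal to $n_e$. By \eqref{conormal}, $Y\cdot\mu_e=m_e+O(h^3)$. With $p_e=Y\cdot\ell_e$, we obtain
\[
Y=m_e\mu_e+p_e\ell_e+O(h^3).
\]
Since $P_Kn_K=0$, \eqref{frames} gives $P_K\mu_e=\xi+O(h^2)$ and $P_K\ell_e=\tau/\lambda+O(h^2)$. Therefore
\[
m_e\,d\otimes\xi+\frac{p_e}{\lambda}n_e\otimes\tau=n_e\otimes P_KY+O(h^3).
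\]
By the midpoint rule and the divergence theorem,
\begin{align*}
\sum_{e\subset\partial K}n_e\otimes P_KY&=\int_{\partial K}n\otimes P_KAM\nu\,ds+O(h^3)\\
&=\int_K\big(n\otimes P_K\Div(AM)+\na n\,M(P_KA)^T\big)dx+O(h^3).
\end{align*}
As $P_K=g^{-1}A^T+O(h)$, it follows that
\begin{equation}\label{ZK}
Z_K:=\sum_{e\subset\partial K}\Big(m_e\,d\otimes\xi+\frac{p_e}{\lambda}n_e\otimes\tau\Big)-\int_K(n\otimes Q+\na n\,M)\,dx=O(h^3).
\end{equation}
Multiply \eqref{ZK} by $\na v|_K$, sum over $K$ and use \eqref{Bh}. On an interior edge, $p_e$, $\lambda$ and $n_e$ are the same from both sides, while $\partial_\tau v$ changes sign. So the terms with $p_e$ cancel. On $\Gamma_0$ they vanish. This proves \eqref{cons} with
\[
z_e=\int_eM_{\nu\tau}n\,ds-\frac{p_e}{\lambda}n_e .
\]
On $\Gamma_1$ we have $M\nu=M_{\nu\tau}\tau$, so $p_e=|e|(M_{\nu\tau}|A\tau|)(x_e)$. The midpoint rule gives $z_e=O(h^3)$.
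\end{proof}

\subsection{A discrete Korn inequality}
Let $[\cdot]$ denote the jump across an interior edge $e=K\cap K'$. For a piecewise constant $q$, write $|q|_e=|q|_K|+|q|_{K'}|$.

\begin{lemma}\label{lem:jump}
For $W=(v,\phi)\in V_h$, the following holds on $e$:
\begin{align}
|[\na v]^Tn|&\lesssim h|\rho_h(W)|_e+h|\na v|_e,\label{jumpn}\\
|[\na v]|&\lesssim|\gamma_h(v)|_e+h|\rho_h(W)|_e+h|\na v|_e.\label{jumpall}
\end{align}
\end{lemma}
\begin{proof}
Since $v$ is continuous, $[\na v]=[\partial_\nu v]\otimes\nu$. The numbers $\phi-d\cdot\na v\,\xi$ of $K$ and $K'$ are bounded by $Ch|\rho_h(W)|_e$. In their sum the rotations cancel. Moreover $\xi_{K',e}=-\xi_{K,e}+O(h)$, so the sum equals
\[
-(\nu\cdot\xi_{K,e})\,n_e\cdot[\partial_\nu v]+O(h)|\na v|_e .
\]
As $\nu\cdot\xi_{K,e}=\lambda/J_K\approx1$, this proves \eqref{jumpn}. Next,
\[
\sym\big(A^T[\partial_\nu v]\otimes\nu\big)=[\gamma_h(v)]+O(h)|\na v|_e,
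\]
and $|\sym(y\otimes\nu)|\ge|y|/\sqrt2$ for $y\in\R^2$. This bounds $A^T[\partial_\nu v]$ and proves \eqref{jumpall}.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $h\to0$ and $W_h=(v_h,\phi_h)\in V_h$. Suppose that $v_h\rightharpoonup v$ in $H^1$ and that $\rho_h(W_h)$ is bounded in $L^2$. Then $v\in V$, and $\gamma_h(v_h)\rightharpoonup\gamma(v)$, $\rho_h(W_h)\rightharpoonup\rho(v)$ in $L^2$.
\end{lemma}
\begin{proof}
The claim for $\gamma_h$ follows from $|\gamma_h(v_h)-\gamma(v_h)|\lesssim h|\na v_h|$. Let $\rho^*$ be a weak limit point of $\rho_h(W_h)$. If $M$ is smooth and vanishes near $\Gamma_1$, then \eqref{Bh} and Lemma \ref{lem:cons} give $(M,\rho^*)=B(M,v)$. Taking $M$ with compact support shows that $\rho(v)=\rho^*$ as distributions. Hence $n\cdot v\in H^2(\Om)$.

By density, \eqref{green} holds for this $v$ and all $M$ as above, with $\partial_\nu(n\cdot v)$ in the boundary term. So $\int_{\Gamma_0}M_{\nu\nu}\partial_\nu(n\cdot v)\,ds=0$ for all such $M$, and $v\in V$.
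\end{proof}

\begin{lemma}\label{lem:korn}
For all $W=(v,\phi)\in V_h$,
\[
\|v\|_1\lesssim\|\gamma_h(v)\|_0+\|\rho_h(W)\|_0\le t^{-1}\tn{W}.
\]
\end{lemma}
\begin{proof}
Otherwise there is a sequence with $h\to0$, $\|v_h\|_1=1$ and $\gamma_h(v_h),\rho_h(W_h)\to0$ in $L^2$. Along a subsequence, $v_h\rightharpoonup v$ in $H^1$. Lemma \ref{lem:limit} and \eqref{korn} give $v=0$, so $v_h\to0$ in $L^2$. Since
\[
\sym\na(A^Tv_h)_{ij}=\gamma(v_h)_{ij}+\partial_{ij}\theta\cdot v_h\to0\quad\text{in }L^2,
\]
the plane Korn inequality shows that $A^Tv_h\to0$ in $H^1$.

Put $\beta_h=\na v_h^Tn$. Inside the triangles, $|\na\beta_h|\lesssim|\na v_h|$. Together with \eqref{jumpn} and the Cauchy--Schwarz inequality, this bounds both $\beta_h$ and $|\beta_h|^2$ in $BV(\Om)$. Thus $\beta_h$ is precompact in $L^1$. It is also bounded in $L^4$, since $BV(\Om)\subset L^2(\Om)$. Hence it converges in $L^2$ to its weak limit $0$. Then $\na(n\cdot v_h)=\beta_h+\na n^Tv_h\to0$. So $v_h\to0$ in $H^1$, a contradiction.
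\end{proof}

\subsection{The convergence result of the corrected element}
Let $u$ solve \eqref{koiter}. For $W=(v,\phi)\in V_h$, define
\[
\Err(W)=\|\gamma(u)-\gamma_h(v)\|_0+t\|\rho(u)-\rho_h(W)\|_0+t\|u-v\|_1 .
\]

\begin{theorem}\label{thm:corr}
For every $f\in L^2(\Om;\R^3)$ and fixed $t$, $\Err(\bar U_{\rm M})\to0$ as $h\to0$. If $u\in W^{4,\infty}(\Om;\R^3)$, then, uniformly in $t$,
\begin{equation}\label{main}
\Err(\bar U_{\rm M})\lesssim\Big(h+\frac{h^2}{t}\Big)\big(\|\gamma(u)\|_{1,\infty}+t\|u\|_{4,\infty}\big).
\end{equation}
\end{theorem}
\begin{proof}
We begin with \eqref{main} and denote its right side by $\eta$. Lemma \ref{lem:interp} gives $\Err(I_hu)\lesssim\eta$. By Lemma \ref{lem:korn}, it suffices to bound $\tn{W}$ for $W=(v,\phi)=\bar U_{\rm M}-I_hu$. From \eqref{mixedcont} and \eqref{Bh},
\begin{align*}
\bar a_h(W,W)={}&(N,\gamma(v)-\gamma_h(v))+(N-\cC_h\gamma_h(u_I),\gamma_h(v))\\
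&+t^2\big(B(M,v)-B_h(\Pi M,v)\big)+t^2(\Pi M-\cC_h\rho_h(I_hu),\rho_h(W)).
\end{align*}
The second and fourth terms are at most $C\eta\tn{W}$, by Lemma \ref{lem:interp} and $\cC_h=\cC+O(h)$. By Lemmas \ref{lem:cons} and \ref{lem:korn}, the third is at most $Cth\|u\|_{4,\infty}\tn{W}$.

The first term equals $(\na(\theta-\theta_I),\na v\,N)$. Integrate by parts on each triangle. The function $\theta-\theta_I$ is continuous and of size $O(h^2)$. With the trace inequality in $BV(\Om)$, the term is thus at most $Ch^2\|N\|_{1,\infty}\|\na v\|_{BV(\Om)}$. By \eqref{jumpall} and Lemma \ref{lem:korn},
\[
\|\na v\|_{BV(\Om)}\lesssim h^{-1}\|\gamma_h(v)\|_0+\|\rho_h(W)\|_0+\|v\|_1\lesssim(h^{-1}+t^{-1})\tn{W}.
\]
Hence $\tn{W}\lesssim\eta$, which proves \eqref{main}.

Now let $f\in L^2$ and fix $t$. By Lemma \ref{lem:korn}, $\tn{\bar U_{\rm M}}$ and $\|\bar u_{\rm M}\|_1$ are bounded. Test the discrete problem with $I_hv$, where $v\in V$ is smooth. Lemmas \ref{lem:interp} and \ref{lem:limit} show that every weak limit point of $\bar u_{\rm M}$ solves \eqref{koiter}. So $\bar u_{\rm M}\rightharpoonup u$, and the strains converge weakly. They converge strongly because $\bar a_h(\bar U_{\rm M},\bar U_{\rm M})=(f,\bar u_{\rm M})\to(f,u)$. Finally, apply Lemma \ref{lem:korn} to $\bar U_{\rm M}-I_hv$, with a smooth $v$ close to $u$ in $V$. This gives $\|u-\bar u_{\rm M}\|_1\to0$.
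\end{proof}

\subsection{The error of the classical element}

\begin{theorem}\label{thm:flat}
For every $f\in L^2(\Om;\R^3)$,
\begin{equation}\label{flat}
\Err(U_{\rm M})\lesssim\Err(\bar U_{\rm M})+t\tn{u}.
\end{equation}
The same bound holds with $\kappa_h$ in place of $\rho_h$ on the left. Moreover,
\begin{equation}\label{compliance}
(f,u_{\rm M})=(f,u)+2t^2(\cC\rho(u),L_h\gamma(u))+O(t^2\tn{u}^2)+o(1),
\end{equation}
where $o(1)\to0$ as $h\to0$ for fixed $f$ and $t$.
\end{theorem}
\begin{proof}
Let $D_h=\bar a_h-a_h$. For $W=(v,\phi)$ and $W'=(v',\phi')$, \eqref{rhoh} gives
\begin{align*}
D_h(W,W')={}&t^2(\cC_h\rho_h(W),L_h\gamma_h(v'))+t^2(\cC_hL_h\gamma_h(v),\rho_h(W'))\\
&-t^2(\cC_hL_h\gamma_h(v),L_h\gamma_h(v')).
\end{align*}
So $|D_h(W,W')|\lesssim t\tn{W}\tn{W'}$. Since $a_h(U_{\rm M}-\bar U_{\rm M},W)=D_h(\bar U_{\rm M},W)$, we obtain
\[
\tn{U_{\rm M}-\bar U_{\rm M}}\lesssim t\tn{\bar U_{\rm M}}\le t\big(\tn{u}+\Err(\bar U_{\rm M})\big).
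\]
With Lemma \ref{lem:korn}, this proves \eqref{flat}. The variant follows from $|\kappa_h-\rho_h|\lesssim|\gamma_h|$. Furthermore,
\begin{align*}
(f,u_{\rm M}-\bar u_{\rm M})&=D_h(\bar U_{\rm M},U_{\rm M})\\
&=2t^2(\cC_h\rho_h(\bar U_{\rm M}),L_h\gamma_h(\bar u_{\rm M}))+O(t^2\tn{\bar U_{\rm M}}^2).
\end{align*}
Now \eqref{compliance} follows from Theorem \ref{thm:corr}.
\end{proof}

Since $(f,u)\approx\tn{u}^2$, formula \eqref{compliance} bounds the limiting relative error in the compliance $(f,u)$ by $Ct$. This order is attained on every curved shell, whatever the mesh.

\begin{theorem}\label{thm:lower}
Suppose that $b\not\equiv0$. There are $c,t_0>0$ with the following property. For each $t\le t_0$, there are four nonzero smooth loads such that, on every sufficiently fine mesh, at least one of them satisfies
\[
(f,u_{\rm M})\ge(1+ct)(f,u).
\]
In particular, along any sequence of meshes with $h\to0$, there is a smooth load for which $u_{\rm M}$ does not converge to $u$, even weakly in $L^2$.
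\end{theorem}
\begin{proof}
By \eqref{conormal}, $\xi=(J_K/\lambda)g_K^{-1}\nu$ and $\nu\cdot g_K^{-1}\nu=(\lambda/J_K)^2$. The definition of $L_h$ then gives
\[
g_K^{-1}:L_h\varepsilon=(g_K^{-1}\varepsilon g_K^{-1}):H_K(s).
\]
Since $\cC g=J(c_1+2c_2)g^{-1}$, Lemma \ref{lem:interp} yields
\[
\cC g:L_hb=J(c_1+2c_2)(g^{-1}bg^{-1}):b+O(h).
\]
The leading term does not depend on the mesh, and it is positive where $b\ne0$. Choose $x_0\in\Om$ with $b(x_0)\neq0$, and $k_1,k_2\in\R^2$ with $k_1\otimes k_1+k_2\otimes k_2=g(x_0)$. As $L_h$ is uniformly bounded, there are $c_0>0$ and a fixed ball $D\subset\Om$ around $x_0$ such that, for small $h$,
\begin{equation}\label{pos}
\cC(k_1\otimes k_1+k_2\otimes k_2):L_hb\ge c_0\quad\text{on }D.
\end{equation}
Fix $0\ne\psi\in C_c^\infty(D)$. For $k\in\{k_1,k_2\}$, let $w$ be $\psi\cos(k\cdot x/\sqrt t)$ or $\psi\sin(k\cdot x/\sqrt t)$. The field $u=wn$ solves \eqref{koiter} for a smooth load. It satisfies
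\[
\gamma(u)=-wb,\qquad \rho(u)=-t^{-1}w\,k\otimes k+O(t^{-1/2}),
\]
so that $(f,u)\approx\tn{u}^2\lesssim1$. By \eqref{compliance},
\begin{equation}\label{osc}
(f,u_{\rm M})-(f,u)=2t\int_\Om w^2\,\cC(k\otimes k):L_hb\,dx+O(t^{3/2})+o(1).
\end{equation}
By \eqref{pos}, the sum of the four right sides is at least $2c_0t\|\psi\|_0^2-Ct^{3/2}-o(1)$. This proves the theorem.
\end{proof}

\section{Superconvergence analysis of the Morley shell element}
In this section the triangulations are uniform. That is, there is a fixed triangle $\hat K$ with centroid $0$ such that each triangle has the form $K=x_K+\epsilon_K\hat K$ with $\epsilon_K=\pm h$, and neighboring triangles have opposite signs. We assume $u\in C^\infty(\bar\Om;\R^3)$, extend $\theta$ and $u$ smoothly, and allow constants to depend on $u$ and $t$.

\subsection{The superconvergence result of the Hellan--Herrmann--Johnson element}
Call a piecewise constant $F$ \emph{regular} if $F|_K=\Phi(x_K,\epsilon_K)$, where $\Phi$ is smooth near $\bar\Om\times\{0\}$ and independent of $h$. Then
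\begin{equation}\label{expand}
F|_K=\Phi_0(x_K)+\epsilon_K\Phi_1(x_K)+O(h^2),
\end{equation}
and we call $\Phi_0$ the limit of $F$.

Means, midpoint values and difference quotients of smooth functions are regular. Hence so are $A_K$, $\cC_K$, $\gamma_h(u_I)$ and $\Pi M$. For each of the three edges, $\lambda$, $d$, $m_e/h$ and $p_e/h$ are regular. The quantities $\nu$, $\tau$, $\xi$ and $\phi_I$ are regular after multiplication by the sign of $\epsilon_K$. By \eqref{rhoh} and \eqref{ZK}, both $\rho_h(I_hu)$ and $Z_K/|K|$ thus have the form $\Phi(x_K,\epsilon_K)/\epsilon_K$ with smooth $\Phi$. The local estimates of Lemmas \ref{lem:interp} and \ref{lem:cons} hold on every small triangle $x+\epsilon\hat K$. So $\Phi(\cdot,0)=0$, and these two quantities are regular as well. Their limits are $\rho(u)$ and $0$.

\begin{lemma}\label{lem:para}
Let $F$ be regular with limit $0$. For $S\in\Sigma_h$ and $(v,\phi)\in V_h$, and $F$ of the matching size,
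\[
|(F,S)|\lesssim h^{3/2}\|S\|_0,\qquad |(F,\na v)|\lesssim h^{3/2}\|\na v\|_0 .
\]
\end{lemma}
\begin{proof}
Let $\nu_i$, $i=1,2,3$, be the edge normals of $\hat K$. Write $J_KS=\sum_i\sigma_iE_i$, where $\sigma_i=J_KS_{\nu_i\nu_i}$ and the tensors $E_i$ are fixed. Then $F:S=\sum_i\sigma_iF_i$, where $F_i=F:E_i/J_K$ is regular with limit $0$.

For each $i$, pair the triangles across their edges with normal $\pm\nu_i$. By conformity, $\sigma_i$ is constant on each of the resulting parallelograms. By \eqref{expand}, the two values of $F_i$ there add up to $O(h^2)$. The unpaired triangles touch $\partial\Om$. They have total area $O(h)$, and $F_i=O(h)$ on them. The Cauchy--Schwarz inequality gives the first bound.

For the second, expand $\na v$ in the derivatives along two edge directions. Each of them is constant on the corresponding parallelograms, so the same argument applies.
\end{proof}

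\begin{theorem}\label{thm:close}
The solution of \eqref{mixed} satisfies
\[
\|\bar u_{\rm M}-u_I\|_1+\|M_h-\Pi M\|_0\lesssim h^{3/2}.
\]
\end{theorem}
\begin{proof}
Let $v=\bar u_{\rm M}-u_I$, $S=M_h-\Pi M\in\Sigma_h$ and $F=\rho_h(I_hu)-\cC_h^{-1}\Pi M$. From \eqref{mixed}, \eqref{mixedcont} and \eqref{cons},
\begin{align}
(\cC_h^{-1}S,S')-B_h(S',v)&=(F,S')\quad\text{for all }S'\in\Sigma_h,\label{err1}\\
(\cC_h\gamma_h(v),\gamma_h(v))+t^2B_h(S,v)&=(T,\na v)+t^2\sum_{e\subset\Gamma_1}z_e\cdot\partial_\tau v,\label{err2}
\end{align}
where
\[
T|_K=\frac1{|K|}\int_KAN\,dx-A_K\cC_K\gamma_h(u_I)+t^2\frac{Z_K}{|K|}.
\]
Both $F$ and $T$ are regular with limit $0$. The sum over $\Gamma_1$ has $O(h^{-1})$ terms with $z_e=O(h^3)$, so it is at most $Ch^{3/2}\|v\|_1$. Take $S'=t^2S$ in \eqref{err1} and add \eqref{err2}. Lemma \ref{lem:para} gives
\[
\|\gamma_h(v)\|_0^2+\|S\|_0^2\lesssim h^{3/2}(\|v\|_1+\|S\|_0).
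\]
Since $\Sigma_h$ is the orthogonal complement of $\{\rho_h(0,\phi)\}$, \eqref{err1} and Lemma \ref{lem:para} also give
\[
\min_\phi\|\rho_h(v,\phi)\|_0=\sup_{0\neq S'\in\Sigma_h}\frac{B_h(S',v)}{\|S'\|_0}\lesssim\|S\|_0+h^{3/2}.
\]
By Lemma \ref{lem:korn}, $\|v\|_1\lesssim\|\gamma_h(v)\|_0+\|S\|_0+h^{3/2}$. Young's inequality completes the proof.
\end{proof}

\subsection{The superconvergence result of the corrected element}
For a piecewise constant $F$, define a piecewise linear function $K_hF$ by its values at the edge midpoints. On an interior edge take the mean of the two adjacent values, as in \cite{Brandts,HuMa}. On a boundary edge take the single adjacent value. Clearly $\|K_hF\|_0\lesssim\|F\|_0$.

\begin{theorem}
The averaged membrane forces and bending moments satisfy
\[
\|N-K_h\cC_h\gamma_h(\bar u_{\rm M})\|_0+\|M-K_h\cC_h\rho_h(\bar U_{\rm M})\|_0\lesssim h^{3/2}.
\]
\end{theorem}
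\begin{proof}
Let $F$ be regular with limit $\Phi_0$. For $e=K\cap K'$ we have $x_K+x_{K'}=2x_e$, so \eqref{expand} gives $K_hF(x_e)=\Phi_0(x_e)+O(h^2)$. On boundary edges the error is $O(h)$. Hence $\|\Phi_0-K_hF\|_0\lesssim h^{3/2}$. Apply this to $\cC_h\gamma_h(u_I)$ and $\Pi M$, whose limits are $N$ and $M$. The result follows from Theorem \ref{thm:close} and the stability of $K_h$.
\end{proof}

\section{Two examples on a cylinder}
Let $\Om=(0,1)^2$, $\Gamma_0=\{x_1=0\}\cap\bar\Om$, $c_2=0$ and $\theta(x)=(\sin x_1,x_2,\cos x_1)$. With the unit vectors $i_1,i_2$ of $\R^2$, we have $g=I$ and $b=-i_1\otimes i_1$. Divide $\Om$ into equal squares. The \emph{diagonal mesh} cuts each square along one diagonal, and the \emph{criss-cross mesh} cuts it along both.

\subsection{The limit depends on the mesh}
On a triangle, write $b=\sum_e\alpha_e\,\nu\otimes\nu$. Lemma \ref{lem:interp} gives
\[
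L_hb=\sum_e\alpha_e\,b_{\nu\nu}\,\nu\otimes\nu+O(h).
\]
If $i_1$ is an edge normal, the leading term is $i_1\otimes i_1$. This covers all triangles of the diagonal mesh, and the left and right triangles of each criss-cross square. The top and bottom triangles have the normals $i_2$ and $(i_1\pm i_2)/\sqrt2$, and there the leading term is $\frac12I$.

Take $u=wn$ with $w=\psi\cos(x_1/\sqrt t)$ and $0\ne\psi\in C_c^\infty(\Om)$. By \eqref{osc}, the values of $(f,u_{\rm M})$ on the two meshes differ by
\[
\tfrac12c_1t\|w\|_0^2+O(t^{3/2})+o(1).
\]
For a small fixed $t$, this stays away from zero as $h\to0$. A sequence that alternates between the two meshes therefore has no limit. So the classical element cannot be made convergent by comparing it with a different shell model.

\subsection{Membrane locking}
Let $0\ne p\in C_c^\infty(0,1)$ and $u=p(x_1)\partial_1\theta-p'(x_1)n$. Then
\[
\gamma(u)=0,\qquad \rho(u)=-(p'''+p')\,i_1\otimes i_1\ne0 .
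\]
For every $t$, this field solves \eqref{koiter} with $f=t^2c_1\partial_{11}(\rho(u)_{11}n)$. Its energy norm is of order $t$, so \eqref{main} bounds the relative error by $C(h+h^2/t)$. Below, constants may depend on $p$.

\begin{theorem}
On the criss-cross mesh, every $W=(v,\phi)\in V_h$ satisfies
\[
\Err(W)\gtrsim\min\{1,h^2/t\}\,\tn{u}.
\]
\end{theorem}
\begin{proof}
Fix a square $D$ with side $2\delta\approx h$. Define $S\in\Sigma_h$ by $J_KS=2i_1\otimes i_1$ on its top and bottom triangles, $J_KS=2i_2\otimes i_2$ on the other two, and $S=0$ outside $D$. The functional $\Lambda(v)=(S,\kappa_h(v,\phi))$ does not depend on $\phi$. It vanishes on constants and satisfies $|\Lambda(v)|\lesssim\max_D|v|$. We claim that
\begin{equation}\label{pyramid}
|\Lambda(v)|\lesssim G:=\max_D|\gamma_h(v)| .
\end{equation}
After a rigid motion, the four facets form a pyramid with apex $(0,0,1)$ and corners $(\pm\sin\delta,\pm\delta,\cos\delta)$. The functional $\Lambda$ is invariant under the two reflections of this pyramid. Averaging $v$ over them does not increase $G$. After subtracting a constant, we may thus assume that $v$ is $0$ at the apex and $(\pm y_1,\pm y_2,y_3)$ at the corners. The strains along the base edges give $|y_1|+|y_2|\lesssim hG$. The strain along a lateral edge gives
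\[
|y_1\sin\delta+y_2\delta-y_3(1-\cos\delta)|\lesssim h^2G .
\]
Hence $|y_3|\lesssim G$, which proves \eqref{pyramid}. By \eqref{rhoh}, also $|(S,\rho_h(W))|\lesssim G$.

On the other hand, $(S,\rho(u))=\int_D\rho(u)_{11}\,dx+O(h^3)$. Summing absolute values over all squares yields, for small $h$,
\[
1\lesssim\|\rho(u)-\rho_h(W)\|_0+h^{-2}\|\gamma_h(v)\|_0 .
\]
Since $\gamma(u)=0$ and $\tn{u}\approx t$, the theorem follows.
\end{proof}

Thus, on general meshes, the condition $h^2/t\to0$ cannot be weakened for either element.

\end{document}
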